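\documentclass[pre,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\begin{document}

\title{Instability Ahead of the Turning Point in Driven Flat Band Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice driven at one end with its flat band frequency can sustain a nonlinear evanescent wave. Computations for one sawtooth lattice indicated that this wave becomes unstable, which triggers supratransmission, and then regains stability before it disappears at a turning point. Here, we prove that instability precedes the turning point in every flat band sawtooth lattice with defocusing Kerr nonlinearity, and that it sets in through a quartet of complex eigenvalues. We also show that any recovery is temporary. The wave is exponentially unstable at the turning point itself and on both sides of it, because the flat band gives the critical mode an infinite negative mass. For the lattice studied before, we prove that the instability threshold lies between $1.717$ and $1.743$.
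\end{abstract}
\maketitle

{\em Introduction.}
A flat band is a Bloch band whose frequency does not depend on the wavenumber. Linear waves in it do not travel, so that even a weak nonlinearity decides their dynamics (see, e.g., the reviews \cite{leykam,vicencio}). The compact nonlinear modes of such lattices have been studied in detail \cite{danieli}, and a sharp stability criterion is now available for a class of them \cite{shi}. That theory uses the compact support to reduce the problem to a perturbation of finite rank.

Here we are concerned with modes that are held by a boundary drive and have infinite tails. A drive with frequency in a band gap creates an evanescent wave, and power enters the medium only above a threshold amplitude. This is supratransmission \cite{geniet,khomeriki}. In the usual scenario the threshold is a turning point, where a stable and an unstable evanescent wave merge \cite{susanto08}.

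Susanto, Lazarides, and Kourakis \cite{slk} found numerically that a sawtooth lattice driven at its flat band frequency behaves differently. The evanescent wave acquires complex eigenvalues at the drive amplitude $f_0^{cr}\approx1.730$, is stable again on a short segment, and ends at a turning point $f_0^{tp}\approx1.791$. Since then, nonlinear transmission into a flat band photonic lattice has been examined experimentally \cite{tetarwal}. Simulations of chains with purely nonlinear coupling also suggest a threshold set by an instability, whose analysis was left open \cite{ahmad}. To our knowledge, neither the existence nor the instability of the wave in \cite{slk} has been proved, and it was not known whether the order of the two thresholds depends on the parameters chosen there.

Here, we prove that \emph{the instability comes first in every flat band sawtooth lattice}. The reason is a second instability, not reported in \cite{slk}: the wave has a nonzero real growth rate at the turning point itself. A restabilized segment therefore cannot reach the turning point. Turning points without a change of stability are known for free solitons \cite{yang}, but they are due to phase invariance, which the drive breaks.

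The classical criteria for real eigenvalues \cite{jones,grillakis} compare two Morse indices, and both are infinite in our problem. We replace them by a criterion on the norm of a complex symmetric operator. It rests on the known link between such norms and antilinear eigenvalue problems \cite{prodan}. For stability and for the threshold, we adapt ideas from definitizable operators \cite{langer} and from self-adjoint pencils and their finite reductions \cite{kollar,kapitula}. All decimal bounds below can be checked by hand.

{\em Model equation.}
In the frame rotating with the flat band frequency, the semi-infinite sawtooth lattice reads
\begin{equation}
\begin{aligned}
i\dot A_n&=\kappa s_n-\kappa|A_n|^2A_n,\\
i\dot B_n&=s_n+s_{n+1}-\kappa|B_n|^2B_n,
\end{aligned}
\label{gov}
\end{equation}
where $s_n=B_{n-1}+B_n+\kappa A_n$, $n\ge1$, and the drive is $B_0=f_0$. The parameter $\kappa>0$ is the ratio of the two coupling coefficients, and the on-site terms are fixed by the flat band condition. The size of the nonlinearity coefficient only sets the unit of amplitude. Its sign is the one called defocusing in \cite{slk}. The value $\kappa=2$ gives exactly the model of \cite{slk} with $C_A=2$, $C_B=1$, $\gamma=-2$, and $\Omega=-8$. The value $\kappa=\sqrt2$ gives the array of identical waveguides \cite{weimann}.

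Let $D$ be the map $(A,B)\mapsto s$ on $\ell^2$ with $B_0=0$. As in Tasaki's construction \cite{tasaki}, the linear part of \eqref{gov} factorizes as $S=D^TD$. The vector $D^Tr$ has entries $\kappa r_n$ at $A_n$ and $r_n+r_{n+1}$ at $B_n$. Hence $T=DD^T\ge\kappa^2$, and $S$ has no spectrum in $(0,\kappa^2)$. The flat band is $\ker D$. It contains the compact states $c^{(n)}$ with $B_n=1$ and $A_n=A_{n+1}=-1/\kappa$, and the $B$ entries of its elements can be prescribed freely in $\ell^2$.

An evanescent wave is a real, decaying, stationary solution $\psi$ of \eqref{gov}. Writing $A_n=(-1)^n\alpha_n$ and $B_n=(-1)^n\beta_n$, we obtain
\begin{equation}
\alpha_n^3-\alpha_{n+1}^3=\kappa\beta_n^3,\quad
\beta_{n-1}-\beta_n=\kappa\alpha_n-\alpha_n^3,
\label{stand}
\end{equation}
with $\beta_0=f_0$. A perturbation $u+iv$ leads to the eigenvalue problem
\begin{equation}
L_-v=\lambda u,\qquad L_+u=-\lambda v,
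\label{evp}
\end{equation}
where $L_-=S-V$, $L_+=S-3V$, and $V$ is multiplication by $\kappa\psi^2$. We call the wave stable if its spectrum is imaginary, and unstable otherwise.

Since $V$ is compact, the spectrum off the imaginary axis consists of isolated eigenvalues of finite multiplicity, which depend continuously on $V$ \cite{kato}. They form real pairs $\pm\lambda$ or complex quartets $\pm\lambda,\pm\bar\lambda$. An unstable wave is also Lyapunov unstable in $\ell^2$, because this is true of any equilibrium of a smooth vector field on a Banach space whose linearization has spectrum in the open right half-plane \cite{daleckii}.

{\em Loss of stability.}
Our results are the following. The first three hold for every $\kappa>0$.

(i) The evanescent waves that grow from zero form an analytic branch, parametrized by $\alpha=\alpha_1$. The drive $f_0=F(\alpha)$ is strictly concave and has a nondegenerate maximum $f_0^{tp}=F(\alpha^{tp})$.

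(ii) For all $\alpha$ in a neighborhood of $\alpha^{tp}$, including $\alpha^{tp}$ itself, there is a real eigenvalue $\lambda\ge\lambda_0$, where $\lambda_0>0$ does not depend on $\alpha$. Just below $\alpha^{tp}$ there is a second positive eigenvalue, which tends to zero as $\alpha\uparrow\alpha^{tp}$.

(iii) Let $\alpha^{cr}$ be the infimum of the $\alpha$ at which the wave is unstable, and $\alpha^{re}$ the infimum of those at which it has a positive eigenvalue. Then
\[
0<\alpha^{cr}<\alpha^{re}<\alpha^{tp}.
\]
Thus, stability is first lost through a complex quartet, strictly before the turning point.

(iv) For $\kappa=2$, with $f_0^{cr}=F(\alpha^{cr})$,
\[
1.717<f_0^{cr}<1.743,\qquad 1.790<f_0^{tp}<1.792.
\]

Both intervals in (iv) contain the values computed in \cite{slk}. We will also see that the instability in (ii) occurs at every turning point of every evanescent wave that has no vanishing site.

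{\em Bifurcation of evanescent waves.}
We first prove (i). Put $x_n=\alpha_n^2$, $y_n=\beta_{n-1}/\alpha_n$, and
\[
R(y)=(1+\kappa y^3)^{-1/3},\qquad h(y)=yR(y).
\]
For $y>0$ we have $h<\kappa^{-1/3}$ and $h'=R^4<1$. Equations \eqref{stand} give $\alpha_{n+1}=R(y_{n+1})\alpha_n$, $\beta_n=h(y_{n+1})\alpha_n$, and the backward map
\begin{equation}
x_n=\frac{x_{n+1}}{R(y_{n+1})^2},\qquad y_n=\kappa-x_n+h(y_{n+1}).
\label{map}
\end{equation}
It has a fixed point $(0,y_\infty)$, where $y_\infty=\kappa+h(y_\infty)$. The multipliers are $\rho^{-2}$ and $\rho^4$, with $\rho=R(y_\infty)<1$. The unstable manifold is therefore an analytic graph $y=\phi(x)$ near $x=0$, and $\phi'(0)=-1/(1-\rho^6)$. Orbits on it decay as $n\to\infty$.

Every nonzero evanescent wave ends on this manifold. Indeed, take $n$ so large that $x_m<\kappa$ for all $m\ge n$. If $\alpha_n$ and $\beta_{n-1}$ both vanish, so does the whole wave. If $\alpha_n\ge0\ge\beta_{n-1}$ and they do not both vanish, then \eqref{stand} gives $\beta_n\le\beta_{n-1}$, $\beta_n<0$, and $\alpha_{n+1}>0$. This repeats and prevents decay, and the same holds with the signs reversed. So $y_n>0$, and eventually $\kappa/2\le y_n\le\kappa+\kappa^{-1/3}$. Since $h$ is a contraction there, $y_n\to y_\infty$.

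On the manifold, $\beta_{n-1}=F(\alpha_n)$ with $F(a)=a\phi(a^2)$, and $\alpha_n=G(\alpha_{n+1})$ with
\[
G(a)=\left[a^3+\kappa F(a)^3\right]^{1/3}.
\]
Invariance of the manifold means that
\begin{equation}
F(\alpha)=\kappa\alpha-\alpha^3+F\left(G^{-1}(\alpha)\right).
\label{func}
\end{equation}
Suppose that $F'>0$ and $F''\le0$ on $[0,t]$, which is true for small $t$. Then $G$ is increasing, and \eqref{func} extends $F$ analytically to $[0,G(t)]$. The last term in \eqref{func} is $\beta_1$. Its inverse function $\alpha=[F^{-1}(\beta_1)^3+\kappa\beta_1^3]^{1/3}$ is increasing and convex, being a monotone norm of nonnegative, increasing, convex functions. Hence $\beta_1$ is concave in $\alpha$, and $F''\le-6\alpha$.

We repeat this step as long as $F'>0$. Each step increases $t^3$ by at least a fixed amount, while $F(\alpha)<(\kappa+\kappa^{-1/3})\alpha-\alpha^3$. So $F'$ has a first zero $\alpha^{tp}$. Applying the step to all $t<\alpha^{tp}$ gives the branch on $0<\alpha<G(\alpha^{tp})$, an interval that contains $\alpha^{tp}$. This proves (i).

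We record three properties of the branch, with primes denoting $\partial_\alpha$. First, $\alpha_n'>0$ and $\beta_n'>0$ for $n\ge1$, since $\alpha_2<\alpha^{tp}$. Thus $V$ is positive, increasing in $\alpha$, and continuous in operator norm.

Second, $\alpha_{n+1}/\alpha_n\to\rho$ and $\beta_n/\alpha_n\to\eta=h(y_\infty)$, where by \eqref{stand}
\begin{equation}
\kappa\eta^3=1-\rho^3,\qquad \eta(1-\rho)=\kappa\rho.
\label{tail}
\end{equation}

Third, $F$ and $G$ are odd and analytic at zero. Therefore $\alpha_{n+1}'/\alpha_{n+1}$ and $\beta_n'/\beta_n$ both equal $(\alpha_n'/\alpha_n)[1+O(\alpha_n^2)]$. The product of these factors converges, so that
\begin{equation}
\alpha_n'/\alpha_n\to\theta,\qquad \beta_n'/\beta_n\to\theta
\label{theta}
\end{equation}
for some $\theta>0$.

{\em Stability at low amplitude.}
For $\omega>0$, consider the form
\[
\cH(u,v)=\ip{u}{L_+u}+\ip{v}{L_-v}-2\omega\,\mathrm{Re}\ip{u}{v}.
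\]
It is negative on the subspaces $\ker D\times\{0\}$ and $\{0\}\times\ker D$. We claim that \emph{the wave is stable if $\cH$ is positive on a subspace $\cP$ that is complementary to each of them}.

To see this, let $(u,v)$ solve \eqref{evp} with $\mathrm{Re}\,\lambda\ne0$, and put $\xi=(\omega u,L_+u)\ne0$. The operator of the form $\cH$ maps $\xi$ to $(0,-(\omega^2+\lambda^2)u)$. So $\xi$ is $\cH$-orthogonal to $\ker D\times\{0\}$. Writing $\xi=p+(c,0)$ with $p\in\cP$ and $c\in\ker D$, we obtain
\[
-(\omega^2+\lambda^2)\ip{u}{L_+u}=\cH(\xi)=\cH(p)+3\ip{c}{Vc}>0.
\]
Hence $\lambda$ is real and $\ip{u}{L_+u}<0$. The same argument with $\xi=(L_-v,\omega v)$ gives $\ip{v}{L_-v}<0$. However, \eqref{evp} shows that these two real numbers add up to zero. This proves the claim.

In the variables $X=(u+v)/\sqrt2$ and $Y=(u-v)/\sqrt2$,
\begin{multline}
\cH=\|DX\|^2+\|DY\|^2-\omega\|X\|^2+\omega\|Y\|^2\\
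-2\sum_jV_j\left(|X_j|^2+|Y_j|^2+\mathrm{Re}\,\bar X_jY_j\right),
\label{HXY}
\end{multline}
where $j$ runs over all sites. The subtracted term lies between $0$ and $3\sum_jV_j(|X_j|^2+|Y_j|^2)$. The two flat band subspaces become $\{(X,Y)=(c,\pm c):c\in\ker D\}$.

Now take $\omega=\kappa^2/2$, and let $\cP$ consist of the pairs for which $X$ vanishes on all $B$ sites. It is complementary to both subspaces, and $\|DX\|=\kappa\|X\|$ on it. The wave is therefore stable when $\|V\|<\kappa^2/6$, and $\alpha^{cr}>0$.

{\em Real eigenvalue analysis.}
Put $L_0=S-2V$ and, for $\tau>0$,
\begin{equation}
M(\tau)=D(L_0-i\tau)^{-1}D^T-1.
\label{M}
\end{equation}
Let $u$, $v$, and $\lambda>0$ be real, and set $w=\sqrt3\,u+iv$ and $\tau=2\lambda/\sqrt3$. Since $2L_+=3L_0-S$ and $2L_-=L_0+S$, problem \eqref{evp} is equivalent to
\[
(L_0-i\tau)w=D^Tz,\qquad z=D(2\bar w-w)/3.
\]
The second relation is the same as $Dw=z+2\bar z$. So $\lambda$ is an eigenvalue exactly when $M(\tau)z=2\bar z$ has a nonzero solution.

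The operator $M$ is a compact perturbation of $i\tau(T-i\tau)^{-1}$, whose norm is at most $1$. If $\mu=\|M\|>1$, there is thus a $z_0\ne0$ with $M^*Mz_0=\mu^2z_0$. Because $M^T=M$, the vector $z=\mu z_0+\overline{Mz_0}$ solves
\begin{equation}
Mz=\mu\bar z.
\label{anti}
\end{equation}
If this vector vanishes, $z=iz_0$ is a solution instead.

We conclude that \emph{$\lambda=\sqrt3\,\tau/2$ is an eigenvalue if $\|M(\tau)\|=2$, and only if $\|M(\tau)\|\ge2$}. Moreover, $\|M(\tau)\|$ is continuous and at most $1+\|D\|^2/\tau$. Hence $\|M(\tau_0)\|>2$ implies a real eigenvalue larger than $\sqrt3\,\tau_0/2$.

Next, we show that real eigenvalues cannot emerge from the origin before the turning point. Let $0<\alpha<\alpha^{tp}$ and
\[
Q(r)=\sum_j\frac{|(D^Tr)_j|^2}{3V_j}.
\]
We use a ground state representation. Put $\sigma_n=3\alpha_n^2\alpha_n'>0$ and $r_n=(-1)^n\sigma_nt_n$. Differentiating \eqref{stand} gives $\sigma_n-\sigma_{n+1}=3\kappa\beta_n^2\beta_n'$ and $\kappa\alpha_n'+\beta_n'-\beta_{n-1}'=\sigma_n$, with $\beta_0'=F'(\alpha)$. The term of $Q$ at $A_n$ is $\kappa\alpha_n'\sigma_n|t_n|^2$, and the one at $B_n$ is
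\[
\beta_n'\left(\sigma_n|t_n|^2-\sigma_{n+1}|t_{n+1}|^2\right)+\frac{\sigma_n\sigma_{n+1}}{3\kappa\beta_n^2}|t_n-t_{n+1}|^2.
\]
Summation by parts yields
\begin{multline}
Q(r)=\|r\|^2+F'(\alpha)\sigma_1|t_1|^2\\
+\sum_n\frac{\sigma_n\sigma_{n+1}}{3\kappa\beta_n^2}|t_n-t_{n+1}|^2.
\label{hardy}
\end{multline}
The boundary term has modulus $F'(\alpha_n)|r_n|^2/(3\alpha_n^2)$, which tends to zero when $Q(r)$ is finite. Therefore $Q(r)>\|r\|^2$ for all nonzero $r\in\ell^2$.

Suppose now that $\mu=\|M(\tau)\|\ge2$ along a sequence on which $\tau\to0$ and $\alpha$ tends to a point of $(0,\alpha^{tp})$. Take unit solutions $z$ of \eqref{anti}, and let $w=(L_0-i\tau)^{-1}D^Tz$. Then $Dw=z+\mu\bar z$, and so $(2V+i\tau)w=\mu D^T\bar z$. Evaluating $\ip{\bar z}{Dw}$ in these two ways, we find
\[
\Bigl|\sum_j\frac{|(D^Tz)_j|^2}{2V_j+i\tau}\Bigr|\le1+\frac1\mu\le\frac32.
\]
We add the real part of the sum to $-\sqrt\tau$ times its imaginary part, and use $(2V_j+\tau^{3/2})(2V_j+\tau^{1/2})\ge4V_j^2+\tau^2$. The result is
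\[
\sum_j\frac{|(D^Tz)_j|^2}{2V_j+\sqrt\tau}\le\frac32(1+\sqrt\tau).
\]

The terms at the $A$ sites bound $\sum_{n\ge m}|z_n|^2$ by a constant times $\alpha_m^2+\sqrt\tau$. A subsequence of the $z$ thus converges in norm to a unit vector. By Fatou's lemma the limit satisfies $Q\le1$, which contradicts \eqref{hardy}. Hence
\begin{equation}
\|M(\tau)\|<2\quad\text{for all small }\tau,
\label{small}
\end{equation}
uniformly for $\alpha$ in compact subsets of $(0,\alpha^{tp})$.

{\em Instability at the turning point.}
The key step is a criterion that is not specific to the sawtooth geometry. Its proof uses only that $D$ is real and bounded with $DD^T\ge\kappa^2>0$, and that $V$ is diagonal, positive, and compact. \emph{If $L_+u=0$ for a real $u\in\ell^2$, and}
\begin{equation}
\sup_{0\ne c\in\ker D}\frac{|\ip{u}{c}|^2}{\ip{c}{Vc}}=\infty,
\label{mass}
\end{equation}
\emph{then $\|M(\tau)\|>2$ for all small $\tau$.}

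Suppose first that $L_0\chi=0$ for a real unit vector $\chi$. Then $D\chi\ne0$, since otherwise $V\chi=0$. We have $\mathrm{Im}\ip{D\chi}{M(\tau)D\chi}\ge\|D\chi\|^4/\tau$, and the assertion follows. So we may assume that $\ker L_0=\{0\}$.

Let $z=Du$, which is nonzero for the same reason. The equation $L_+u=0$ gives $D^Tz=3L_0u$ and $\|z\|^2=3\ip{u}{L_0u}$. With $\nu$ the spectral measure of $L_0$ in the vector $u$, we obtain
\begin{equation}
\begin{aligned}
\mathrm{Re}\ip{z}{M(\tau)z}&=2\|z\|^2-9\tau^2m(\tau),\\
m(\tau)&=\int\frac{E\,d\nu(E)}{E^2+\tau^2}.
\end{aligned}
\label{m}
\end{equation}
The quantity $m$ acts as an effective mass of the critical mode $u$. It suffices to show that $m(\tau)\to-\infty$ as $\tau\to0$.

Split $2V$ into a part of finite rank and a part $W$ with $0\le W\le\kappa^2/2$. The operator $S-W$ has no spectrum in $(0,\kappa^2/2)$, so $L_0$ has only finitely many eigenvalues there. It therefore has no spectrum in some interval $(0,\varepsilon)$. Consequently, the contribution of $E>0$ to $m$ stays bounded, and $|L_0|\le-L_0+2L_0^2/\varepsilon$.

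For $c\in\ker D$ we have $L_0c=-2Vc$. The Cauchy--Schwarz inequality then gives
\[
|\ip{u}{c}|^2\le\left(2+\frac{8\|V\|}{\varepsilon}\right)\ip{c}{Vc}\int\frac{d\nu}{|E|}.
\]
By \eqref{mass} the integral diverges, and it can do so only on $E<0$. Monotone convergence gives $m(\tau)\to-\infty$, and the criterion is proved.

At $\alpha=\alpha^{tp}$ the drive is stationary, so $u=\partial_\alpha\psi$ solves $L_+u=0$. From \eqref{theta},
\[
\ip{u}{c^{(n)}}=(-1)^n\alpha_n\left[\theta\left(\eta-\frac{1-\rho}{\kappa}\right)+o(1)\right].
\]
The constant in brackets is not zero. Indeed, if $\kappa\eta=1-\rho$, the second equation of \eqref{tail} gives $\eta^2=\rho$. The first then gives $1+\rho+\rho^2=\rho$, which is impossible.

Take $c=\sum_{k=1}^{N}c^{(2k)}/\alpha_{2k}$. Its terms have disjoint supports, and $\ip{c^{(n)}}{Vc^{(n)}}=O(\alpha_n^2)$. Thus $\ip{c}{Vc}=O(N)$, while $|\ip{u}{c}|$ grows in proportion to $N$. Condition \eqref{mass} holds: every cell of the tail contributes a comparable amount, however small its amplitude.

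We can now prove (ii). Fix a small $\tau_0$. The inequality $\|M(\tau_0)\|>2$ persists for $\alpha$ near $\alpha^{tp}$, which gives an eigenvalue above $\lambda_0=\sqrt3\,\tau_0/2$. For any $\tau_1<\tau_0$, we likewise have $\|M(\tau_1)\|>2$ when $\alpha$ is close enough to $\alpha^{tp}$. If $\alpha<\alpha^{tp}$, then \eqref{small} forces $\|M(\tau)\|=2$ at some $\tau\in(0,\tau_1)$. This is the second eigenvalue.

For (iii), we know that $0<\alpha^{cr}\le\alpha^{re}<\alpha^{tp}$. By \eqref{small}, positive eigenvalues stay away from zero near $\alpha^{re}$, so there is one at $\alpha^{re}$ itself. Being isolated, it persists for slightly smaller $\alpha$, where it cannot be real. The wave therefore has a complex quartet throughout an interval just below $\alpha^{re}$, and $\alpha^{cr}<\alpha^{re}$.

The verification of \eqref{mass} involved only the tail. Any evanescent wave without a vanishing site ends on the same manifold, up to an overall sign. It belongs to a smooth family, obtained by varying one distant $\alpha_n$ and solving \eqref{stand} backward. Wherever $f_0$ is stationary along this family, the criterion applies and there is a real eigenvalue $\lambda>0$.

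{\em Threshold amplitude.}
Finally, we set $\kappa=2$ and prove (iv). Since $F'>2-3\alpha^2$, we have $\alpha^{tp}>0.8$ and $F(\alpha^{tp})>1$. Hence $G(\alpha^{tp})>1$, and the branch covers $\alpha\le1$.

In that range, \eqref{map} gives $1\le y_n<2.8$. It also shows that a bound $y_n\ge y$ for all $n\ge2$ improves itself to $y_n\ge2-R(y)^2+h(y)$. Starting from $1$, we successively obtain the bounds $2.2$, $2.65$, and $2.69$. Therefore
\begin{equation}
0.787<\beta_1/\alpha<0.788,\qquad \alpha_2^2<0.086\,\alpha^2,
\label{encl}
\end{equation}
and $2.787\alpha-\alpha^3<F(\alpha)<2.788\alpha-\alpha^3$. The maxima of these cubics lie in $(1.790,1.792)$, whereas $F(1)<1.788$. By concavity, this proves the bounds on $f_0^{tp}$. Also, $F(0.8)>1.717$ and $F(0.83)<1.743$, with $0.83<\alpha^{tp}$. It remains to show that $0.8\le\alpha^{cr}\le0.83$.

Let $\alpha\le0.83$ and $\omega\in I=[1.4,2.2]$. The cells $n\ge2$ form a copy of the lattice. Their block in the operator of \eqref{HXY} is $\mathrm{diag}(S-\omega,S+\omega)-\cV$, where $0\le\cV\le d=0.36$ by \eqref{encl}. The first term has no spectrum in $(-1.4,1.4)$. So the block is invertible for every $\cV$ between $0$ and $d$, and for all complex $\omega$ within distance $1$ of $I$.

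Eliminating these cells leaves a $4\times4$ matrix $K(\omega,\alpha)$ in the variables $X_A,X_B,Y_A,Y_B$ of the first cell. It is analytic in $\omega$ and continuous in $\alpha$. A zero of $\det K$ gives a solution of $L_+u=\omega v$, $L_-v=\omega u$, i.e., an eigenvalue $\lambda=i\omega$.

For real $\omega$, the eliminated cells contribute the stationary value of their form, which is a form in $(X_B,Y_B)$. It decreases with $\cV$, since its variation is $-\ip{\zeta}{\delta\cV\,\zeta}$ at the stationary point $\zeta$. When $\cV$ is a scalar, it equals $e(\cV+\omega)|X_B|^2+e(\cV-\omega)|Y_B|^2$, where
\[
e(\omega)=-\omega\left[(T-\omega)^{-1}\right]_{11}=\frac{-\omega}{5-\omega-g}.
\]
Here we used that $T$ is tridiagonal, with diagonal $5,6,6,\dots$ and unit off-diagonal entries. The number $g$ is the small root of $g=1/(6-\omega-g)$, and $0<g\le1/3$ for $\omega\le8/3$.

The contribution is thus bounded by $e_X|X_B|^2+e_Y|Y_B|^2$. From below ($\cV=d$) we may take
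\begin{equation}
e_X=-\frac{\omega+d}{14/3-\omega-d},\qquad e_Y=\frac{\omega-d}{5+\omega-d}.
\label{low}
\end{equation}
From above ($\cV=0$) we may take
\begin{equation}
e_X=0.35-\omega/2,\qquad e_Y=\omega/6,
\label{up}
\end{equation}
because $\omega/(5-\omega)\ge\omega/2-0.35$ and $14/3+\omega>6$ on $I$.

These comparison forms increase with $e_X$ and $e_Y$, and decrease with the first-cell potentials $V_A=2\alpha^2$ and $V_B=2\beta_1^2$. Their diagonal coefficients at $X_B$ and $Y_A$ are $-P<0$ and $N>0$, where
\[
P=2V_B+\omega-1-e_X,\qquad N=4+\omega-2V_A.
\]
These two variables are not coupled to each other. Eliminating them removes one negative and one positive direction and leaves, for real arguments,
\begin{multline*}
Z(X_A,Y_B)=(4-\omega-2V_A)X_A^2+\frac{(2X_A-V_BY_B)^2}{P}\\
+(1+\omega-2V_B+e_Y)Y_B^2-\frac{(2Y_B-V_AX_A)^2}{N}.
\end{multline*}

We start with $\alpha\le0.8$ and $\omega=1.8$. By \eqref{encl} and \eqref{low}, a lower bound is obtained with $V_A=1.28$, $V_B=0.795$, $e_X=-0.862$, and $e_Y=0.223$. Then $P=3.252$ and $N=3.24$. The diagonal entries of $Z$ exceed $0.36$ and $0.39$, and its off-diagonal entry lies in $(0,0.31)$. So $Z$ is positive definite, and the lower comparison form is positive on a three-dimensional subspace.

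To construct $\cP$, we restrict the first cell to this subspace. On the cells $n\ge2$ we leave $Y$ free, and we let $X$ be the stationary point for $\cV=d$ plus an arbitrary $D^Tr$. Such an addition raises the form with $\cV=d$ by $\ip{r}{T(T-\omega-d)r}$, and the stationary point in $Y$ is a strict minimum. Thus $\cH>0$ on $\cP$.

Any pair $(X,Y)$ can be brought into $\cP$ by subtracting $(c,\pm c)$, with either sign and $c=tc^{(1)}+c'$. Here $c'$ is a flat band state of the cells $n\ge2$, and it is fixed by the condition on $X$ in those cells. One linear equation for $t$ remains. It is solvable, since otherwise $\cP$ would contain a nonzero $(c,\pm c)$, on which $\cH<0$. The wave is therefore stable for all $\alpha\le0.8$. In addition, $K(1.8,0.8)$ has three positive eigenvalues and, by \eqref{up}, one negative eigenvalue.

Next, we consider the rectangle $\omega\in I$, $0.8\le\alpha\le0.83$. A lower bound is obtained with $V_A=1.378$, $V_B=0.856$, and \eqref{low}. It gives
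\[
Z(1,1)\ge0.532-0.622^2/2.644>0,
\]
so $K$ has at least two positive eigenvalues throughout.

An upper bound is obtained with $V_A=1.28$, $V_B=0.792$, and \eqref{up}. At $\omega=1.4$ it gives $P=2.334$, $N=2.84$, and $Z(0,1)<-0.09$. At $\omega=2.2$ it gives $P=3.534$, $N=3.64$, and $Z(1,0)<-0.07$. On the side $\alpha=0.83$ we can use $V_A=1.377$ and $V_B=0.853$, so that
\[
Z(1,-1)=0.54+\frac\omega6+\frac{2.853^2}{1.5\,\omega+0.356}-\frac{3.377^2}{N},
\]
with $N=\omega+1.246$. Since $1/N\ge(6-N)/9$, this is bounded above by a convex function of $\omega$. The values of that function at the two ends of $I$ are below $-0.16$ and $-0.10$. Hence $K$ has two negative eigenvalues, and $\det K>0$, on these three sides of the rectangle.

It follows that $\det K$ has at least two zeros in $I$ when $\alpha=0.8$, and none when $\alpha=0.83$. It never vanishes at the ends of $I$. If all its zeros with $\mathrm{Re}\,\omega\in I$ and $|\mathrm{Im}\,\omega|\le1/2$ were real for every $\alpha$ in between, their number would be constant by the argument principle. So a nonreal zero occurs for some $\alpha\le0.83$. It gives a complex quartet with $1.4\le|\mathrm{Im}\,\lambda|\le2.2$, which completes the proof of (iv).

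{\em Conclusion.}
We have proved that the evanescent wave of a defocusing sawtooth lattice, driven at the flat band frequency, becomes unstable before it ceases to exist. This holds for every coupling ratio, including that of the waveguide arrays in \cite{weimann}. The first instability is oscillatory, and for the lattice of \cite{slk} we have located it to within one percent on either side.

We have also shown that the turning point does not separate stable from unstable waves. The tail of the wave supports flat band modes of arbitrarily low frequency, and together they give the critical mode an infinite negative mass. Criterion \eqref{mass} tests for this effect in any lattice whose lowest band is flat and gapped.

Our proof gives no lower bound on the growth rate at the turning point or on the width of the last unstable interval. Both may be very small, since many cells can be needed to reverse the sign of the mass. This may be why the interval was not seen in \cite{slk}. Our statements concern the stability of the wave in the undamped semi-infinite lattice with an exactly flat band. The transport of power that follows the instability, and the nearly flat case, are not treated here.

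\end{document}
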